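\documentclass[11pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{preremark}[thm]{Remark}
\newtheorem{preex}[thm]{Example}
\newenvironment{remark}{\begin{preremark}}{\qed\end{preremark}}
\newenvironment{ex}{\begin{preex}}{\qed\end{preex}}

\newcommand{\C}{\mathbb{C}}
\newcommand{\dbar}{\bar{\partial}}
\newcommand{\Ok}{\mathscr{O}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Pa}{\mathcal{P}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\La}{\mathcal{L}}
\newcommand{\Lt}{\widetilde{L}}
\newcommand{\Qt}{\widetilde{Q}}
\newcommand{\nil}{\mathfrak{n}}
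\newcommand{\mm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\w}{\wedge}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ad}{ad}

\numberwithin{equation}{section}

\title[$L^p$-estimates for $\dbar$ on a space of pure dimension]{$L^p$-estimates for the $\dbar$-equation on an arbitrary analytic space of pure dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32W05, 32C15, 32C35, 32A26}

\begin{document}

\begin{abstract}
On any analytic space of pure dimension, we solve the $\dbar$-equation with $L^p$-estimates, $1\le p\le\infty$, for smooth $\dbar$-closed $(0,1)$-forms and their limits. Andersson and L\"ark\"ang obtained such estimates on Cohen-Macaulay spaces with smooth reduction. On their spaces we also treat $(0,q)$-forms. For $1<p<\infty$ the estimates hold for all $q$ if the fourth power of the nilradical vanishes, and they can fail if only the fifth power vanishes.
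\end{abstract}

\maketitle

\section{Introduction}

On a reduced singular space the $\dbar$-equation is not always locally solvable in $L^p$. It fails already for $(0,1)$-forms in $L^2$ on some canonical surfaces, \cite{ALRSW}. For arbitrary singularities one has, e.g., $L^2$-solutions for forms that vanish to high order on the singular set, \cite{FOV}, finiteness of the $L^2$-cohomology in bidegree $(*,1)$ on projective varieties, \cite{OV}, and bounded solutions for bounded $(0,1)$-forms with compact support, \cite{R2}. The study of $L^p$-estimates on non-reduced spaces was begun by Andersson and L\"ark\"ang in \cite{AL2}. Their theorem concerns $(0,1)$-forms on a Cohen-Macaulay space with smooth reduction. In this paper we remove both assumptions on the space, and we determine when the theorem extends to forms of higher degree in terms of the order of nilpotency.

\smallskip
Let $X$ be an analytic space of pure dimension $n$; in particular there are no embedded components. Let $Z=X_{red}$, let $\nil\subset\Ok_X$ be the nilradical, and let $X_{reg}$ be the set where $Z$ is smooth and $\Ok_X$ is Cohen-Macaulay. Smooth $(0,*)$-forms on $X$ were defined in \cite{AL1}. Andersson, \cite{A}, measures them by the pointwise norm
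\[
|\phi|_X^2=\sum_j|\La_j\phi|^2,
\]
where the $\La_j$ generate a coherent $\Ok_Z$-module $\N$ of differential operators $\Ok_X\to\Ok_Z$. This module is intrinsic over $Z_{reg}$. Its extension across $Z_{sing}$ involves a choice, and we allow any extension that is compatible with multiplication in $\Ok_X$, see Section~\ref{norm}.

The norm gives rise to two kinds of spaces. As in \cite{AL2}, we let $L^p_{0,q}$ and $C_{0,q}$ be the completions of the smooth forms in the $L^p$-norm and the uniform norm. We let $\Lt^p_{0,q}$, $1\le p\le\infty$, be the space of all forms with finite $L^p$-norm, see Section~\ref{spaces}. Our main result is

\begin{thm}\label{main}
Let $X$ be any analytic space of pure dimension $n$, let $\V\subset X$ be a Stein open set, let $\V'\subset\subset\V$, and let $1\le p\le\infty$. There is a constant $C$ with the following property. Assume that $\phi\in\Lt^p_{0,1}(\V)$ is $\dbar$-closed and that one of these conditions holds:
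\begin{itemize}
\item[(a)] $\phi$ is smooth, or is locally a limit in $L^p$-norm of smooth $\dbar$-closed forms;
\item[(b)] $Z$ is smooth, and either $n\le2$ or $\Ok_X$ satisfies Serre's condition $S_3$.
\end{itemize}
Then there is $\psi\in\Lt^p_{0,0,loc}(\V)$ such that $\dbar\psi=\phi$ and
\begin{equation}\label{est}
\|\psi\|_{L^p(\V')}\le C\|\phi\|_{L^p(\V)}.
\end{equation}
\end{thm}

Since Cohen-Macaulay spaces are $S_3$, case (b) contains the estimates of \cite[Theorem~1.1]{AL2}. It also covers, for every $p$, the non-Cohen-Macaulay surface in \cite[Section~11]{AL2}, where an a~priori estimate was found for $p>4$. One cannot replace $S_3$ by $S_2$, see Example~\ref{s2}. Hence some condition on $\phi$, such as (a), is needed on a general space.

For $q\ge2$, \cite{AL2} gives estimates on products of $\C^n$ and a fat point and in the example just mentioned, and leaves general Cohen-Macaulay spaces open. Let $W^{s,p}_{0,q}$ be the completion of the smooth forms with respect to the sum of the Sobolev norms $\|\La_j\phi\|_{W^{s,p}}$, so that $W^{0,p}_{0,q}=L^p_{0,q}$.

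\begin{thm}\label{allq}
Assume that $X$ is Cohen-Macaulay, that $Z$ is smooth, and that $\nil^d=0$, where $d\ge4$. Each point has neighborhoods $\V'\subset\subset\V$ such that, for all $q\ge1$ and $1<p<\infty$, there is a bounded linear operator
\[
K\colon W^{d-4,p}_{0,q}(\V)\to L^p_{0,q-1}(\V')
\]
with $\dbar K\phi=\phi$ whenever $\dbar\phi=0$.
\end{thm}

In particular, $\dbar$ can be solved with $L^p$-estimates in all degrees if $\nil^4=0$, for instance if $X$ has multiplicity at most four. In general the loss of $d-4$ derivatives cannot be avoided.

\begin{thm}\label{counter}
In each of the following cases there is a Cohen-Macaulay space $X$ with $X_{red}=\C^n$, and a $\dbar$-closed form $\phi$ on $X$, with the stated properties.
\begin{itemize}
\item[(i)] If $2\le q<n$, $d\ge5$, and $\frac{2q+2}{2q+1}\le p<\infty$: $\nil^d=0$, $\phi$ is locally in $W^{d-5,p}_{0,q}$, and $\dbar\psi=\phi$ has no solution in $\Lt^p_{0,q-1}$ near $0$.
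\item[(ii)] If $2\le q<n$: $\phi\in C_{0,q}(X)$, and $\dbar\psi=\phi$ has no solution in $\Lt^1_{0,q-1}$ near $0$.
\item[(iii)] If $n\ge2$: $\phi\in C_{0,1}(X)$, and $\dbar\psi=\phi$ has no solution in $L^1_{0,0}$ near $0$.
\end{itemize}
\end{thm}

Every $p\in(1,\infty)$ is allowed in (i) when $q$ is large, so Theorem~\ref{allq} is sharp for each $p$ and each $d\ge5$. Part (iii) is the reason for using $\Lt^p$ in Theorem~\ref{main}. It also shows that \cite[Theorem~1.1]{AL2} needs a correction: the solution has finite norm and satisfies the estimate stated there, but it need not belong to the completion of the smooth functions. See Remark~\ref{gap}.

We do not know whether the loss in Theorem~\ref{allq} is necessary when $q=n$, nor whether case (a) of Theorem~\ref{main} has an analogue for $q\ge2$.

\smallskip
The starting point for Theorem~\ref{main} is the observation in \cite[Remark~5.4]{AL2} that one may estimate different parts of the norm with different solutions, since two solutions differ by a holomorphic function. This is enough for case (b), see Section~\ref{smoothZ}. In general the differences are meromorphic. In Section~\ref{obstruction} we collect their polar parts, on a resolution of $Z$, into a section of a coherent sheaf. Here we borrow from the reduced case the weighted Dolbeault complexes of \cite{R1}, the use of direct images in \cite{FOV}, and the comparison of solutions in \cite{OV}. In Section~\ref{mainproof} we show that the resulting obstruction is a closed condition and that it vanishes for smooth forms. Theorems~\ref{allq} and~\ref{counter} are proved in Sections~\ref{higher} and~\ref{examples}.

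\section{Some preliminaries}\label{prel}

Throughout, $\partial^\beta$ denotes a holomorphic derivative, acting on the coefficients when applied to a form.

\subsection{The pointwise norm}\label{norm}
Near a point of $Z_{reg}$, take a local embedding of $X$ and coordinates $(z,\tau)$ such that $Z=\{\tau=0\}$. The projection $(z,\tau)\mapsto z$ makes $\Ok_X$ a coherent torsion-free $\Ok_Z$-module, which is locally free precisely on $X_{reg}$. In particular, $Z_{reg}\setminus X_{reg}$ has codimension at least $2$. Let
\[
\F_0=\mathcal{H}om_{\Ok_Z}(\Ok_X,\Ok_Z),
\]
and let $\F_k\subset\F_0$ be generated by the mappings $\phi\mapsto\lambda(\xi\phi)$ with $\lambda\in\F_0$ and $\xi\in\nil^k$. Andersson's sheaf $\N$ is the $\Ok_Z$-module generated by
\begin{equation}\label{gen}
\partial_z^\beta\circ\lambda,\qquad \lambda\in\F_k,\quad |\beta|\le k,\quad k\ge0.
\end{equation}

This is a reformulation of \cite[Theorem~1.4]{A}, see also \cite[Section~3]{AL2}. There the generators are $\partial_z^\beta\partial_\tau^\alpha(\gamma_j\phi)|_{\tau=0}$ for $\alpha\le M$ and $|\beta|\le|M-\alpha|$, where $\mu_j=\gamma_j\,\dbar(d\tau/\tau^{M+\mathbf 1})\w dz$ generate the Coleff-Herrera currents annihilated by the ideal of $X$. If $\lambda_j(\phi)dz$ is the direct image of $\phi\mu_j$ under the projection, then $\partial_\tau^\alpha(\gamma_j\phi)|_{\tau=0}$ is a non-zero constant times $\lambda_j(\tau^{M-\alpha}\phi)$. Moreover, each $\lambda\in\F_0$ comes from such a Coleff-Herrera current, namely a constant times $\sum_\alpha\lambda(\tau^\alpha)\,\dbar(d\tau/\tau^{\alpha+\mathbf 1})\w dz$. Thus the two descriptions agree.

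By \eqref{gen},
\begin{equation}\label{leibniz}
\La(\xi\,\cdot)\in\N\quad\text{if }\La\in\N\text{ and }\xi\in\Ok_X.
\end{equation}
It is shown in \cite{A} that locally $\N$ has a coherent extension across $Z_{sing}$. It consists of Noetherian operators, that is, of mappings $\Ok_X\to\Ok_Z$ induced by holomorphic differential operators in the ambient space. Given any such extension, we can adjoin the finitely many iterated commutators of its generators with the coordinate functions. This changes nothing over $Z_{reg}$, and afterwards \eqref{leibniz} holds everywhere.

From now on we assume, shrinking $X$ if necessary, that \emph{a coherent extension $\N$ by Noetherian operators satisfying \eqref{leibniz} is fixed}. If $X$ is reduced one can take $\N=\Ok_Z$. We also fix a Hermitian metric on $Z$, locally induced from an ambient manifold, with volume form $dV$, and we patch the local norms by a partition of unity.

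\subsection{The spaces $\Lt^p$}\label{spaces}
On $X_{reg}$ we use the $(0,q)$-currents from \cite[Section~4]{AL2}. Given local coordinates as above and a basis for $\Ok_X$ over $\Ok_Z$, such a current $\phi$ is a tuple $\hat\phi$ of $(0,q)$-currents on $Z$, and $\dbar$ acts on each entry. Each $\La\in\N$ acts on $\hat\phi$ as a holomorphic differential operator and commutes with $\dbar$. Since $\F_0\subset\N$, the entries of $\hat\phi$ are holomorphic linear combinations of the $\La_j\phi$.

We let $\Lt^p_{0,q}(\V)$ be the space of $(0,q)$-currents $\phi$ on $\V\cap X_{reg}$ such that all $\La\phi$ are locally integrable there and
\[
\|\phi\|_{L^p(\V)}:=\big\|\,|\phi|_X\big\|_{L^p(\V_{red},dV)}<\infty.
\]
It is a Banach space. The subscript $loc$ means that the norm is finite near each point of $\V$. For elements of these spaces, $\dbar\psi=\phi$ means that
\[
\dbar\La\psi=\La\phi\quad\text{as currents on }Z_{reg},\text{ for all }\La\in\N.
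\]
If $X=X_{reg}$ this is the equation in \cite{AL2}, and $L^p_{0,q}$ is a subspace of $\Lt^p_{0,q}$. If $X$ is reduced it is the usual weak $\dbar$-equation. We say that a form $\phi\in\Lt^p_{0,1}$ is \emph{solvable at $x$} if $\dbar\psi=\phi$ has a solution in $\Lt^p_{0,0}$ in some neighborhood of $x$.

\subsection{The $\dbar$-equation in a ball}
Let $B'\subset\subset B$ be concentric balls in $\C^n$. The Koppelman formula, see, e.g., \cite[Section~6.1]{AL2}, provides an operator
\begin{equation}\label{K}
K\alpha=K_0(\chi\alpha)+S\alpha
\end{equation}
such that $\dbar K\alpha=\alpha$ in $B'$ for each $\dbar$-closed $(0,q)$-current $\alpha$ in $B$, $q\ge1$. Here $\chi$ is a cutoff function in $B$, and $S$ has a kernel that is smooth up to $\overline{B'}$ and compactly supported in the variable of integration. The operator $K_0$ is convolution with the Bochner-Martinelli kernel, which is smooth outside $0$ and homogeneous of degree $1-2n$. In particular $K$ is bounded in $L^p$ for $1\le p\le\infty$.

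If $1<p<\infty$ and $u$ has compact support, then
\begin{equation}\label{elliptic}
\|u\|_{W^{k,p}}\sim\sum_{|\beta|\le k}\|\partial^\beta u\|_{L^p}\sim\sum_{|\beta|\le k}\Big\|\frac{\partial^{|\beta|}u}{\partial\bar z^\beta}\Big\|_{L^p},
\end{equation}
since the Beurling transform in each variable is an isomorphism of $L^p$.

\section{Local solutions when $X_{red}$ is smooth}\label{smoothZ}

\begin{prop}\label{ext}
Assume that $Z$ is smooth at $x$, let $R=\Ok_{Z,x}$, and assume that $\Ext^1_R(\F_{0,x},R)=0$. Then each $\dbar$-closed $\phi\in\Lt^p_{0,1}$, $1\le p\le\infty$, is solvable at $x$. The $\Ext$-module vanishes if $n\le2$ or if $\Ok_{X,x}$ satisfies $S_3$.
\end{prop}

\begin{proof}
Dualizing the beginning of a free resolution of $\F_0$ near $x$, we get a complex
\[
0\to\Ok_X\stackrel{T}{\to}\Ok_Z^{r_0}\stackrel{A}{\to}\Ok_Z^{r_1}\stackrel{A'}{\to}\Ok_Z^{r_2},
\]
where the entries of $T$ generate $\F_0$. It is pointwise exact on $X_{reg}$, and $E=\Ext^1_R(\F_{0,x},R)$ is the stalk of $\Ker A'/\im A$.

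Solve $\dbar v=T\phi$ in $L^p$ near $x$. Since $AT\phi=0$ almost everywhere, $Av$ is holomorphic, and clearly $A'Av=0$. If $E=0$, then $Av=Ah$ for some holomorphic $h$ near $x$. Thus $v-h=T\psi$ for a unique current $\psi$ on $X_{reg}$, and $\dbar\psi=\phi$ there. Given $\La\in\N$, solve $\dbar v'=\La\phi$ in $L^p$ near $x$. Then $\La\psi-v'$ is holomorphic on $X_{reg}$, so by Hartogs' theorem it extends holomorphically to a neighborhood of $x$. Hence $\La\psi\in L^p$ and $\dbar\La\psi=\La\phi$ near $x$, as desired.

Assume now that $E\ne0$, and localize at a minimal prime $\mathfrak p$ of its support. Since $\F_{0,x}$ is reflexive, it is free at all primes of height at most $2$. So $\mathfrak p$ has height at least $3$, and $n\ge3$. The module $(\Coker A)_{\mathfrak p}$ contains $E_{\mathfrak p}$, which has finite length, and thus it has depth $0$. By the depth lemma, $(\im A)_{\mathfrak p}$ has depth $1$ and $(\Ker A)_{\mathfrak p}$ has depth $2$. If $\Ok_{X,x}$ were $S_3$, it would be reflexive over $R$, hence equal to $\Ker A$, and its depth at $\mathfrak p$ would be at least $3$.
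\end{proof}

\section{The obstruction on a resolution of $X_{red}$}\label{obstruction}

Fix an arbitrary point $x\in X$ and $1\le p\le\infty$. Take a local embedding in $\C^N$ with $x=0$. After a linear change of coordinates, the first $n$ coordinates define a finite mapping
\[
\rho=(z_1,\ldots,z_n)\colon\W\to B,\qquad\rho^{-1}(0)=\{x\},
\]
from a neighborhood $\W$ of $x$ in $X$ onto a ball. We will shrink $B$, and thereby $\W$, a finite number of times, independently of the form $\phi$. Let $\La$ be a column of generators $\La_1,\ldots,\La_r$ for $\N$ in $\W$. By \eqref{leibniz} there are matrices $C_i$ of holomorphic functions on $\W_{red}$ such that
\begin{equation}\label{comm}
\ad_i\La:=\La\circ z_i-z_i\La=C_i\La,\qquad i=1,\ldots,n.
\end{equation}

\subsection{Weighted estimates}
By Hironaka's theorem there is a proper mapping $\pi\colon Y\to\W_{red}$ from a manifold, biholomorphic over $Z_{reg}$, such that $D=\pi^{-1}(Z_{sing})$ is a divisor with simple normal crossings. We may assume that the maximal minors of the Jacobian of $Y\to\C^N$ generate a locally principal ideal. If $x\in Z_{sing}$ we assume the same for the ideal $\fa=(z_1,\ldots,z_n)\Ok_Y$. If $x\in Z_{reg}$ we take $Y=\W_{red}$. Put $\varpi=\rho\circ\pi$.

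In suitable local coordinates on $Y$ we have $D=\{w_1\cdots w_t=0\}$ and $\pi^*dV\sim\prod_{i\le t}|w_i|^{2c_i}dV(w)$. If $p<\infty$, let $a_i$ be the integer such that
\begin{equation}\label{sigma}
-2<\sigma_i:=2c_i-pa_i\le p-2.
\end{equation}
If $p=\infty$, let $a_i=0$. The monomials $w^{-a}$ are local frames for an invertible sheaf $\M$ of meromorphic functions on $Y$. We say that a form on $Y$ is in $L^p_\pi$ if its coefficients are locally in $L^p(\pi^*dV)$. The sections of $\M$ are in $L^p_\pi$. Since $d\pi$ is locally bounded, so are the pullbacks of $L^p$-forms on $Z$. We suppress $\pi^*$ from now on.

The following is a variant of the weighted Dolbeault lemma in \cite{R1}.

\begin{lma}\label{weight}
(i) Forms in $L^p_\pi$ are locally integrable as $\M$-valued forms. If $\alpha,\alpha'\in L^p_\pi$ and $\dbar\alpha=\alpha'$ outside $D$, then $\dbar\alpha=\alpha'$ as $\M$-valued currents on $Y$.

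\noindent (ii) If $\alpha\in L^p_\pi$ is a $\dbar$-closed $(0,1)$-form, then locally on $Y$ there is a solution $v\in L^p_\pi$ to $\dbar v=\alpha$ that depends linearly and continuously on $\alpha$.
\end{lma}

\begin{proof}
Assume that $p<\infty$. In the frame $w^{-a}$, the space $L^p_\pi$ becomes $L^p_{loc}(\omega)$, where $\omega=\prod|w_i|^{\sigma_i}$. By \eqref{sigma} each factor is a Muckenhoupt $A_p$-weight in $\C$, also when $p=1$. Hence $\omega$ is an $A_p$-weight in $\C^n$, and in particular $L^p(\omega)\subset L^1_{loc}$.

We extend the equation across one hyperplane at a time. Let $\chi_\epsilon(w_i)$ vanish for $|w_i|<\epsilon$ and equal $1$ for $|w_i|>2\epsilon$, with $|\dbar\chi_\epsilon|\lesssim1/\epsilon$. By H\"older's inequality, locally,
\[
\int|\dbar\chi_\epsilon\w\alpha|\,dV(w)\lesssim\epsilon^{1-(\sigma_i+2)/p}\,\|\alpha\|_{L^p(\omega,\{|w_i|<2\epsilon\})}.
\]
This tends to $0$ by \eqref{sigma}, and (i) follows.

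For an $A_p$-weight, the operators that take mean values over balls of a fixed radius are bounded on $L^p(\omega)$, uniformly in the radius, \cite[Chapter~V]{S}. On a bounded set, $|w|^{1-2n}$ is dominated by a sum over $k\ge k_0$ of $2^{-k}$ times the kernel of the mean value operator with radius $2^{-k}$. Thus \eqref{K} is bounded on $L^p(\omega)$, which gives (ii). When $p=\infty$ the same arguments work without a weight.
\end{proof}

\subsection{Generic coefficients}
Choose $\delta\in\Ok(B)$, not identically zero, such that $\W^*=\W\setminus\{\delta\circ\rho=0\}$ is contained in $X_{reg}$ and $z$ is a local coordinate system on $Z$ at each point of $\W^*$. We identify $\W^*_{red}$ with a dense open subset of $Y$.

The operators in $\N$ that commute with $z_1,\ldots,z_n$ form a coherent sheaf on $\W$, since $\ad_i$ is $\Ok_Z$-linear. On $\W^*$ it is the sheaf $\F_0$ associated with the coordinates $z$. Consider an irreducible component of $\W_{red}$, and let $\nu$ be the rank of $\F_0$ on it. We apply generators of the coherent sheaf to monomials and select a minor of maximal rank. After enlarging the zero set of $\delta$ we then have a column $\Lambda$ of $\nu$ sections of $\N$ that commute with the $z_i$, and a row $e$ of $\nu$ functions in $\Ok_X(\W)$, such that the matrix $\Lambda e$ is invertible on the part of the component in $\W^*$. The components are disjoint in $Y$ and in $\W^*$. We make this choice on each of them, and regard $\nu$ as a locally constant function on $Y$.

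On $\W^*$, the mapping $\psi\mapsto\Lambda\psi$ identifies currents on $X$ with $\nu$-tuples of currents on $Z$, and
\[
\La=P\Lambda,\qquad P=\sum_{|\beta|\le m}P_\beta\,\partial_z^\beta,
\]
for some $m$ and some holomorphic matrices $P_\beta$. These are meromorphic on $Y$. In fact,
\[
(\ad^\gamma\La)e=\sum_{\beta\ge\gamma}\frac{\beta!}{(\beta-\gamma)!}\,P_\beta\,\partial_z^{\beta-\gamma}(\Lambda e),
\]
where the left hand side is holomorphic on $Y$. Since $(\Lambda e)^{-1}$ and the vector fields $\partial/\partial z_i$ are meromorphic on $Y$, the claim follows by downward induction over $|\gamma|$.

By Grauert's theorem $R^1\varpi_*\M$ is coherent, and it is supported where $\delta=0$. After shrinking $B$ it is annihilated by some power $\delta^k$. Since $B$ is Stein,
\begin{equation}\label{kill}
\delta^kH^1(Y,\M)=0.
\end{equation}
Shrinking $B$ once more, we find $l_0$ such that $\delta^{l_0}P\circ\delta^{-k}$ is a holomorphic differential operator $\M^\nu\to\M^r$ on $Y$. We put
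\[
l=l_0+m+1,\qquad Q=\delta^{l}P\circ\delta^{-k}.
\]

\subsection{The obstruction}
Let $\Pa=(\M/\delta^l\M)^r$. The $\Ok_B$-modules
\[
\A=\varpi_*\M^\nu,\qquad\B=\varpi_*\Pa
\]
are coherent, and $Q$ induces a $\C$-linear sheaf mapping $\Qt\colon\A\to\B$.

Let $\phi\in\Lt^p_{0,1}(\W)$ be $\dbar$-closed. By Lemma~\ref{weight} and \eqref{kill} there is a $\nu$-tuple $U\in L^p_\pi$ on $Y$ such that
\begin{equation}\label{U}
\dbar U=\delta^k\Lambda\phi.
\end{equation}
Locally on $Y$ we can also solve $\dbar v=\La\phi$ in $L^p_\pi$. As $\M^r$-valued currents,
\[
\dbar(QU-\delta^lv)=\delta^{m+1}\Big((\delta^{l_0}P\circ\delta^{-k})(\delta^k\Lambda\phi)-\delta^{l_0}\La\phi\Big).
\]
The current in the large parentheses has order at most $m$ and is supported where $\delta=0$. It is therefore annihilated by $\delta^{m+1}$, see \cite[Theorem~2.3.3]{H}. Thus $QU-\delta^lv$ is a holomorphic section of $\M^r$. Since $v$ is unique up to a section of $\M^r$, the classes
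\begin{equation}\label{theta}
\theta=\theta(\phi,U)=[QU-\delta^lv]
\end{equation}
patch to an element of $\Gamma(Y,\Pa)=\Gamma(B,\B)$.

\begin{lma}\label{bij}
Let $B'\subset B$ be open. The mapping $\psi\mapsto h=U-\delta^k\Lambda\psi$ is a bijection from the solutions to $\dbar\psi=\phi$ in $\Lt^p_{0,0,loc}(\rho^{-1}B')$ onto the solutions to $\Qt h=\theta$ in $\A(B')$.
\end{lma}

\begin{proof}
If $\psi$ is a solution, then $h$ is in $L^p_\pi$ and is $\dbar$-closed outside $D$, so $h\in\A(B')$ by Lemma~\ref{weight}. Taking $v=\La\psi$ in \eqref{theta} we see that $\theta=\Qt h$. The mapping is injective since $\psi$ is determined by its restriction to $\W^*$.

Conversely, assume that $\Qt h=\theta$, and define $\psi$ on $\W^*\cap\rho^{-1}B'$ by $\Lambda\psi=\delta^{-k}(U-h)$. Then $\dbar\psi=\phi$ there. Locally on $Y$, the tuple $\La\psi=\delta^{-l}Q(U-h)$ differs from $v$ by a section of $\M^r$. Since $\pi$ is proper, $\La\psi$ thus defines a tuple $g$ in $L^p_{loc}$ on $Z\cap\rho^{-1}B'$, with $\dbar g=\La\phi$ on $Z_{reg}$.

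It remains to see that $\psi$ extends to a current on $X_{reg}$ with $\La\psi=g$. Near a point of $X_{reg}$, solve $\dbar\psi'=\phi$ coefficient by coefficient. Then $\psi-\psi'$ is holomorphic where $\delta\ne0$, and $\La(\psi-\psi')$ has the holomorphic extension $g-\La\psi'$. Hence the coefficients of $\psi-\psi'$ extend holomorphically as well, which gives the desired extension.
\end{proof}

Although $\Qt$ is not $\Ok_B$-linear, it becomes so after a change of module structure. Let $\mm$ be the maximal ideal in $\Ok_{B,0}$.

\begin{lma}\label{twist}
The sheaf $\Ker\Qt$ is a coherent $\Ok_B$-submodule of $\A$, and
\begin{equation}\label{krull}
\Qt\A_0=\bigcap_{s\ge1}\big(\Qt\A_0+\mm^s\B_0\big).
\end{equation}
\end{lma}

\begin{proof}
Since $\Lambda$ commutes with the $z_i$, \eqref{comm} gives $\ad_iQ=C_iQ$. The matrices $C_i$ act $\Ok_B$-linearly on $\B$. Let $\B'$ be the $\Ok_B$-submodule of $\B$ generated by $\Qt\A$. It is preserved by the $C_i$, since $C_i\Qt h=\Qt(z_ih)-z_i\Qt h$. The $\ad_i$ commute and $Q$ has order at most $m$. Hence the $C_i$ commute on $\B'$, and any product of more than $m$ of them vanishes there. Therefore
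\[
g*b=\sum_{|\gamma|\le m}\frac{\partial^\gamma g}{\gamma!}\,C^\gamma b,\qquad g\in\Ok_B,\quad b\in\B',
\]
is a second $\Ok_B$-module structure on $\B'$. By Leibniz' rule, $\Qt(gh)=g*\Qt h$.

It follows that $\B'$ is locally generated by the sections $C^\gamma\Qt h$, where $h$ runs over a finite set of generators for $\A$. Thus $\B'$ is coherent for the original structure. The coherent subsheaves $\sum_{|\gamma|=j}C^\gamma\B'$ form a finite filtration of $\B'$, and the two structures agree on the successive quotients. Hence $\B'$ is coherent also for the second structure, and so $\Ker\Qt$ is coherent.

Let $b$ belong to the right hand side of \eqref{krull}. By Krull's intersection theorem $b\in\B'_0$, and then, by the Artin-Rees lemma, $b\in\Qt\A_0+\mm^s\B'_0$ for all $s$. Since $z_ib'=z_i*b'-C_ib'$ for $b'\in\B'_0$, we have $\mm^{s+m}\B'_0\subset\mm^s*\B'_0$. Now Krull's theorem for the second structure shows that $b\in\Qt\A_0$.
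\end{proof}

\section{$L^p$-estimates for $(0,1)$-forms at arbitrary points}\label{mainproof}

We use the notation of Section~\ref{obstruction}. By Lemmas~\ref{bij} and~\ref{twist}, for any choice of $U$ in \eqref{U},
\begin{equation}\label{crit}
\phi\text{ is solvable at }x\iff\theta(\phi,U)\in\Qt\A_0+\mm^s\B_0\ \text{ for all }s.
\end{equation}

\begin{prop}\label{closed}
The forms that are solvable at $x$ constitute a closed subspace of the Banach space $\mathbf Z$ of $\dbar$-closed forms in $\Lt^p_{0,1}(\W)$.
\end{prop}

\begin{proof}
The pairs $(\phi,U)\in\mathbf Z\times L^p_\pi$ that satisfy \eqref{U} form a Fr\'echet space $\mathbf S$. The projection $\mathbf S\to\mathbf Z$ is surjective, and hence open. With $v$ as in Lemma~\ref{weight}~(ii), $QU-\delta^lv$ depends continuously on $(\phi,U)$ as a current, and therefore as a holomorphic section. So $\theta$ is a continuous mapping from $\mathbf S$ to $\Gamma(Y,\Pa)=\Gamma(B,\B)$ with its canonical Fr\'echet topology. The mappings from $\Gamma(B,\B)$ to the finite-dimensional spaces $\B_0/\mm^s\B_0$ are continuous. By \eqref{crit}, the pairs for which $\phi$ is not solvable at $x$ thus form an open set in $\mathbf S$, and its image in $\mathbf Z$ is open.
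\end{proof}

We next use Grauert's comparison theorem, \cite[Chapter~III, Theorem~3.1]{BS}. Let $F=\varpi^{-1}(0)$ and recall that $\fa=\mm\Ok_Y$. For a coherent sheaf $\mathcal H$ on $Y$ the theorem states:
\begin{itemize}
\item[(G1)] the $\mm$-adic completion of $(\varpi_*\mathcal H)_0$ is $\varprojlim_s\Gamma(F,\mathcal H/\fa^s\mathcal H)$;
\item[(G2)] for each $s'$ there is an $s$ such that $(\varpi_*(\fa^s\mathcal H))_0\subset\mm^{s'}(\varpi_*\mathcal H)_0$.
\end{itemize}

\begin{prop}\label{smooth}
If $\phi$ is a smooth $\dbar$-closed $(0,1)$-form near $x$, then $\dbar\psi=\phi$ has a solution in $\Lt^\infty_{0,0}$ near $x$.
\end{prop}

\begin{proof}
Take $p=\infty$, so that $\M=\Ok_Y$, and take $\W$ relatively compact in the domain of $\phi$. The forms $\La\phi$ and $\Lambda\phi$ are pullbacks of smooth forms in $\C^N$. Hence $U$ and $v$ are smooth on $Y$. For $y\in F$ and a smooth function $g$, let
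\[
T_yg=\sum_\alpha\frac{\partial_w^\alpha g(y)}{\alpha!}(w-y)^\alpha\in\widehat\Ok_{Y,y}
\]
be the holomorphic part of the Taylor series. Notice that $T_y$ is independent of the coordinates and commutes with holomorphic differential operators.

We claim that for each $s$ there is $H_s\in\Gamma(F,(\Ok_Y/\fa^s)^\nu)$ such that
\begin{equation}\label{formal}
T_yU\equiv H_s\mod\fa^s\widehat\Ok^\nu_{Y,y}\quad\text{for all }y\in F.
\end{equation}
Since $\widehat\Ok_{Y,y}$ is faithfully flat over $\Ok_{Y,y}$, \eqref{formal} determines each germ of $H_s$. So it is enough to find $H_s$ locally, and the $H_s$ are then compatible for different $s$.

If $x\in Z_{reg}$, then $F$ is a point and we just truncate the series. Otherwise we have locally $\fa^s=(w_1^{b_1}\cdots w_t^{b_t})$ and $F=\{w_1\cdots w_t=0\}$. For $i\le t$, consider the commuting projections
\[
S_ig=\sum_{j<b_i}\frac{w_i^j}{j!}\,\frac{\partial^jg}{\partial w_i^j}\Big|_{w_i=0}.
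\]
By \eqref{U}, $\dbar U$ is a combination, with smooth coefficients, of $d\bar\pi_1,\ldots,d\bar\pi_N$, where the $\pi_\kappa$ are the components of $\pi$. These vanish on $F$, so $\partial\pi_\kappa/\partial w_{i'}$ is divisible by $w_i$ when $i'\ne i$. Hence $\partial U/\partial\bar w_{i'}$ is $\bar w_i$ times a smooth function for each $i'\ne i$, and it follows that $S_iU$ is holomorphic. The $S_i$ preserve holomorphic functions, so
\[
H_s=U-(1-S_1)\cdots(1-S_t)U
\]
is holomorphic. Since $S_i(U-H_s)=0$, the series $T_y(U-H_s)$ is divisible by $w_i^{b_i}$ for each $i\le t$ such that $w_i(y)=0$. The other $w_i$ are units at $y$, and so the claim follows.

By (G1) there are germs $h_s\in\A_0$ that induce $H_s$. Near $y\in F$, the class $\theta-\Qt h_s$ is represented by the holomorphic tuple $Q(U-h_s)-\delta^lv$. Its Taylor series is
\[
Q\,T_y(U-h_s)-\delta^lT_yv\in(\fa^{s-m}+(\delta^l))\,\widehat\Ok_{Y,y}^r,
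\]
since $Q$ has order at most $m$. By faithful flatness, $\theta-\Qt h_s$ is thus a section of $\fa^{s-m}\Pa$ in a neighborhood of $F$. Since $s$ is arbitrary, (G2) and \eqref{crit} show that $\phi$ is solvable at $x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\mathbf E\subset\Lt^p_{0,1}(\V)$ be the space of forms that are solvable at every point of $\V$. It is closed by Proposition~\ref{closed}. In case (b), $\phi\in\mathbf E$ by Proposition~\ref{ext}. In case (a), $\phi\in\mathbf E$ by Propositions~\ref{smooth} and~\ref{closed}, since locally $\Lt^\infty\subset\Lt^p$ and $\W$ can be taken arbitrarily small.

Let $\G$ be the sheaf of $\dbar$-closed elements in $\Lt^p_{0,0,loc}$. It is an $\Ok_X$-module by \eqref{leibniz}. Lemma~\ref{bij}, with $\phi=0$ and $U=0$, gives an $\Ok_B$-linear isomorphism $\rho_*\G\simeq\Ker\Qt$. By Lemma~\ref{twist}, and since $\rho$ is finite, $\G$ is a coherent $\Ok_X$-module. Thus $H^1(\V,\G)=0$, and the local solutions for a form in $\mathbf E$ can be patched to a solution in $\Lt^p_{0,0,loc}(\V)$.

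Hence $\dbar$ maps the Fr\'echet space
\[
\big\{\psi\in\Lt^p_{0,0,loc}(\V):\ \dbar\psi\in\Lt^p_{0,1}(\V)\big\},
\]
with the graph topology, onto the Banach space $\mathbf E$. By the open mapping theorem the image of $\{\|\psi\|_{L^p(\V')}<1\}$ contains a ball centered at $0$. This gives \eqref{est} for all $\phi\in\mathbf E$.
\end{proof}

\begin{remark}
If $Z$ is smooth, then locally $\La_j\psi-K\La_j\phi$ is holomorphic, with $K$ as in \eqref{K}. Applying the theorem with a slightly larger $\V'$, we see that the left hand side of \eqref{est} can be replaced by the $L^{p_1}$-norm whenever $1/p_1>1/p-1/(2n)$. If $p>2n$, then the $\La_j\psi$ are H\"older continuous.
\end{remark}

\section{$L^p$-estimates for $(0,q)$-forms at Cohen-Macaulay points}\label{higher}

We will apply the operator \eqref{K} to each coefficient of $\phi$. Its commutator with an element of $\F_k$ gains two derivatives, which takes care of $k\le d-2$. For $k=d-1$ we need an inequality of Hardy type.

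\begin{lma}\label{hardy}
Let $g$ be holomorphic in a ball $B$, let $1<p<\infty$, and let $k\ge0$. For smooth $u$ with support in a fixed compact subset of $B$,
\[
\|u\,\partial_jg\|_{W^{k,p}}\lesssim\|ug\|_{W^{k+2,p}},\qquad j=1,\ldots,n.
\]
\end{lma}

\begin{proof}
Anti-holomorphic derivatives commute with multiplication by $g$ and $\partial_jg$, so by \eqref{elliptic} we may assume that $k=0$. We may also assume that $g\not\equiv0$ and, by a partition of unity, that $u$ is supported close to a given point. A linear change of coordinates does not affect the statement, so we can arrange that $g$ does not vanish identically on any coordinate axis through that point. By the Weierstrass preparation theorem,
\[
|\partial_jg|\le|g|\Big(C+\sum_{i=1}^{t}\frac{1}{|z_j-a_i(z')|}\Big),
\]
where $z'$ denotes the remaining variables, $t$ is fixed, and $a_i(z')$ are the zeros of $z_j\mapsto g(z)$.

Choose $\alpha$ such that $\max(0,1-2/p)<\alpha<\min(1,2-2/p)$. Then $W^{2,p}(\C)\subset C^\alpha(\C)$, and $|z_j|^{\alpha-1}$ is locally in $L^p(\C)$. For fixed $z'$ the function $ug$ vanishes at $a_i(z')$, and hence
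\[
\Big\|\frac{ug}{z_j-a_i(z')}\Big\|_{L^p(\C)}\lesssim\|ug\|_{W^{2,p}(\C)},
\]
uniformly in $z'$. The lemma follows by taking $p$th powers and integrating in $z'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{allq}]
Choose coordinates $(z,\tau)$ and a basis for $\Ok_X$ over $\Ok_Z$ that consists of $1$ and elements of $\nil$. The first coefficient $\hat\phi_0$ of $\phi$ is then its restriction to $Z$. Let $\V'\subset\subset\V$ correspond to small balls $B'\subset\subset B$ in $Z$, and let $K\phi$ be the form with coefficients $K\hat\phi$. It is smooth if $\phi$ is smooth.

We regard $\lambda\in\F_k$ as a row of holomorphic functions. Notice that $\F_d=0$. In view of \eqref{gen}, the boundedness of $K$ on smooth forms follows if we prove that
\begin{equation}\label{goal}
\|\lambda K\hat\phi\|_{W^{k,p}(B')}\lesssim\|\phi\|_{W^{d-4,p}(\V)}
\end{equation}
for $k\le d-1$ and for $\lambda$ in a finite set of generators for $\F_k$. By \eqref{gen} and \eqref{elliptic},
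\begin{equation}\label{known}
\|\chi\lambda\hat\phi\|_{W^{k,p}}\lesssim\|\phi\|_{L^p(\V)},\qquad\|\chi\hat\phi\|_{W^{d-4,p}}\lesssim\|\phi\|_{W^{d-4,p}(\V)}.
\end{equation}
We have
\[
\lambda K\hat\phi=K_0(\chi\lambda\hat\phi)+\lambda S\hat\phi+[\lambda,K_0](\chi\hat\phi).
\]
The first term satisfies \eqref{goal} by \eqref{known}, and the second one does since $S$ is smoothing.

Now $K_0$ is a classical pseudodifferential operator of order $-1$. If $g$ is holomorphic, then $[g,K_0]$ has order $-2$, and its principal symbol is linear in $dg=\sum\partial_jg\,dz_j$. Thus
\begin{equation}\label{symbol}
[g,K_0]u=\sum_j[z_j,K_0](u\,\partial_jg)+R_gu,
\end{equation}
where $R_g$ has order $-3$. An operator of order $-a$ maps $W^{s,p}_{comp}$ to $W^{s+a,p}_{loc}$, see \cite[Chapter~VI]{S}. In particular, $[\lambda,K_0](\chi\hat\phi)$ is controlled in $W^{d-2,p}(B')$, and \eqref{goal} follows for $k\le d-2$.

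If $k=d-1$, then $\lambda$ vanishes on $\nil$, so $\lambda\hat\phi=g\hat\phi_0$ for a holomorphic function $g$. By \eqref{symbol} and Lemma~\ref{hardy},
\begin{align*}
\|[g,K_0](\chi\hat\phi_0)\|_{W^{d-1,p}(B')}&\lesssim\sum_j\|\chi\hat\phi_0\,\partial_jg\|_{W^{d-3,p}}+\|\chi\hat\phi_0\|_{W^{d-4,p}}\\
&\lesssim\|\chi g\hat\phi_0\|_{W^{d-1,p}}+\|\chi\hat\phi_0\|_{W^{d-4,p}},
\end{align*}
and \eqref{goal} again follows from \eqref{known}.

Hence $K$ extends to the completions. Convergence there implies convergence of the coefficients in $L^p$, so the extension is still given by $\hat\phi\mapsto K\hat\phi$. Therefore $\dbar K\phi=\phi$ if $\dbar\phi=0$.
\end{proof}

\begin{remark}
At a generic point of any $X$ there is no loss, whatever $d$ is. Assume that $x\in X_{reg}$ and that all $\F_0/\F_k$ are free at $x$. Choose a basis $\lambda_i$ for $\F_0$ and integers $k_i$ such that $\F_k$ is spanned by the $\lambda_i$ with $k_i\ge k$. Then $|\phi|_X\sim\sum_i\sum_{|\beta|\le k_i}|\partial^\beta\lambda_i\phi|$. Since $K_0$ commutes with $\partial^\beta$, we get $L^p$-estimates for all $q\geq 1$ and $1\le p\le\infty$ by applying \eqref{K} to each $\lambda_i\phi$.
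\end{remark}

\section{Examples where there is no $L^p$-solution}\label{examples}

Our spaces are obtained by Nagata's idealization: if $\M$ is a module over a ring $R$, then $R\oplus\M$ is a ring in which $\M^2=0$. We begin with the condition $S_3$ in Theorem~\ref{main}.

\begin{ex}\label{s2}
Let $Z=\C^3$, let $g=(z_1^3,z_2^3,z_3^3)$, let $\M=\Ker(g\colon\Ok_Z^3\to\Ok_Z)$, and let $\Ok_X=\Ok_Z\oplus\M$. Since $\M$ is reflexive, $X$ is $S_2$. Since $\mathcal{E}xt^2(\Ok_Z/(g),\Ok_Z)=0$, the dual of $\M$ is generated by the three coordinate projections. By \eqref{gen}, the norm of a form with values in $\M$ is thus equivalent to its Euclidean norm.

Let $h=(z_1z_2z_3)^2$ and $u=hg^*/|g|^2$. Then $u$ is homogeneous of degree $3$ and $gu=h$. Hence $\phi=\dbar u$ is continuous and $g\phi=0$, so $\phi$ is a $\dbar$-closed form in $\Lt^\infty_{0,1,loc}(X)$. A solution near $0$ would give a tuple $u'$ in a punctured neighborhood with $\dbar u'=\dbar u$ and $gu'=0$. Then $u-u'$ would extend holomorphically across $0$, and $h=g(u-u')$ would belong to the ideal $(g)$. This is false.
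\end{ex}

\subsection{A family of Cohen-Macaulay spaces}
Let $m=q+1$, so that $2\le m\le n$, and write the coordinates in $Z=\C^n$ as $(z,z'')$ with $z\in\C^m$. Fix integers $M,\ell\ge1$. Let $e=(z^\alpha)_{|\alpha|=M}$ be the column of all monomials of degree $M$ in $z$, and let $f\colon\Ok_Z^{r_0}\to\Ok_Z^{r_1}$ be the matrix of linear forms given by
\[
(fu)_{\gamma,i,j}=z_iu_{\gamma+1_j}-z_ju_{\gamma+1_i},\qquad|\gamma|=M-1,\quad 1\le i<j\le m,
\]
where $1_j$ is the $j$th unit multiindex. For $z\ne0$ the kernel of $f(z)$ is spanned by $e(z)$.

Let $R=\Ok_Z[t]/(t^{\ell+1})$, and make $\M=\Ok_Z^{r_0}\oplus(\Ok_Z^{r_1})^\ell$ an $R$-module by
\[
t\cdot(u,v_1,\ldots,v_\ell)=(0,fu,v_1,\ldots,v_{\ell-1}).
\]
Then $\Ok_X=R\oplus\M$ is a finite free $\Ok_Z$-algebra, and it defines a Cohen-Macaulay space $X$ with $X_{red}=Z$. We have $\nil^k=t^kR\oplus t^{k-1}\M$ for $k\ge1$, so $\nil^{\ell+2}=0$.

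If $\psi$ is a current on $X$ and $u$ is its component in $\Ok_Z^{r_0}$, then $fu$ is the last component of $t^\ell\psi$. By \eqref{gen},
\begin{equation}\label{lower}
|u|+\sum_{|\beta|\le\ell}|\partial^\beta(fu)|\lesssim|\psi|_X.
\end{equation}
On the other hand, if $u$ is the only component of $\psi$ and $fu=0$, then $\nil\psi=0$. In that case the $W^{s,p}$-norms and the uniform norm of $\psi$ on $X$ are locally equivalent to the ordinary norms of $u$.

Consider the $(0,q)$-forms
\[
\eta=\frac{1}{|z|^{2m}}\sum_{j=1}^m(-1)^{j-1}\bar z_j\,d\bar z_1\w\cdots\w\widehat{d\bar z_j}\w\cdots\w d\bar z_m,\qquad\phi=e\,\eta.
\]
In $\C^m$, $\dbar\eta$ is a non-zero multiple of the point mass at $0$. Since $e(0)=0$, we get $\dbar\phi=0$. We regard $\phi$ as a form on $X$ with values in the summand $\Ok_Z^{r_0}$. Then $f\phi=0$, and the coefficients of $\phi$ are homogeneous of degree
\[
a=M+1-2m.
\]
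Let $\chi$ be a cutoff function in the unit ball $B\subset\C^m$ that is $1$ near $0$, and put $\chi_\epsilon(z)=\chi(z/\epsilon)$. The forms $(1-\chi_\epsilon)\phi$ are smooth and annihilated by $f$. Letting $\epsilon\to0$ we see that, locally on $X$,
\begin{equation}\label{member}
\phi\in W^{s,p}_{0,q}\ \text{ if }a>s-2m/p,\qquad\phi\in C_{0,q}\ \text{ if }a>0.
\end{equation}

\subsection{The regularity of $fu$}
Put $b=a+2$. If $u$ were a homogeneous solution to $\dbar u=\phi$, then $fu$ would have degree $b$. The next lemma shows that no other solution can do better.

\begin{lma}\label{key}
Let $u$ be an integrable $(0,q-1)$-form near $0\in\C^m$ such that $\dbar u=e\,\eta$.

\noindent (i) If $q\ge2$, $k\ge1$, $1<p<\infty$, and $k-2m/p\ge b$, then $fu$ is not in $W^{k,p}$ near $0$.

\noindent (ii) If $q=1$ and $b\ge1$, then there are no smooth $u_j$ such that $fu_j\to fu$ in $C^b$ near $0$.
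\end{lma}

\begin{proof}
Outside $0$, let $\sigma=e^*/|e|^2$, and let $f^+$ be the Moore-Penrose inverse of $f$. Since $f$ has constant rank there, $f^+$ is smooth and homogeneous of degree $-1$, and $f^+f=1-e\sigma$. From $\sigma e=1$ we get $(\dbar\sigma)e=0$. Therefore
\[
\dbar\sigma=\Theta f,\qquad\Theta:=(\dbar\sigma)f^+,
\]
and the coefficients of $\Theta$ are homogeneous of degree $-M-2$. The form $w=fu$ is $\dbar$-closed, and outside $0$ we have
\begin{equation}\label{ident}
\dbar(\sigma u)=\eta+\Theta\w w.
\end{equation}
By Stokes' theorem, $c=\int\dbar\chi_\epsilon\w\eta\w dz$ is non-zero and independent of $\epsilon$. Put
\[
I(w)=\int\dbar\chi\w\Theta\w w\w dz,
\]
and let $w_\epsilon$ be the form obtained by replacing each coefficient $w_J(z)$ of $w$ by $\epsilon^{-b}w_J(\epsilon z)$. We apply \eqref{ident} to the closed test form $\dbar\chi_\epsilon\w dz$ and rescale. Since $b=M+3-2m$, we get
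\begin{equation}\label{const}
I(w_\epsilon)=-c\quad\text{for all small }\epsilon>0.
\end{equation}

\smallskip
We first prove (i). Let $\mathbf Y$ be the closed subspace of $L^p(B)$ that consists of the $\dbar$-closed $(0,q-1)$-forms whose coefficients lie in $\im f(z)$ for almost all $z$. We claim that $I$ vanishes on each form $G\in\mathbf Y$ whose coefficients are polynomials in $z,\bar z$.

Since $\im f(\zeta z)=\im f(z)$ for all $\zeta\in\C^*$, each bihomogeneous part of $G$ is in $\mathbf Y$. We may thus assume that the coefficients of $G$ are homogeneous of degree $j$ in $\bar z$. Let $H$ be the contraction of $G$ with $\sum\bar z_i\,\partial/\partial\bar z_i$, divided by $j+q-1>0$. By Euler's formula, $\dbar H=G$. The coefficients of $H$ lie in $\im f(z)$, so $H=fH'$, where $H'=f^+H$ is smooth outside $0$. Thus $\Theta\w G=\dbar\sigma\w\dbar H'$ is $\dbar$-exact outside $0$, and the claim follows.

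Let $\mathbf P$ be the finite-dimensional space of polynomial forms of degree less than $k$. By the claim, $I|_{\mathbf Y}$ has a continuous extension to $\mathbf Y+\mathbf P$ that vanishes on $\mathbf P$. Hence $|I|\lesssim\dist(\cdot,\mathbf P)$ on $\mathbf Y$. If $w\in W^{k,p}$ near $0$, then $w_\epsilon\in\mathbf Y$, and Poincar\'e's inequality gives
\[
|I(w_\epsilon)|\lesssim\|\nabla^kw_\epsilon\|_{L^p(B)}=\epsilon^{k-b-2m/p}\,\|\nabla^kw\|_{L^p(\epsilon B)}\to0.
\]
This contradicts \eqref{const}.

\smallskip
In case (ii), $w$ is holomorphic. Let $w^{(i)}$ be its homogeneous part of degree $i$. Then $I(w_\epsilon)=\sum_i\epsilon^{i-b}I(w^{(i)})$, so $I(w^{(b)})=-c$ by \eqref{const}. If $u_j$ is smooth, then the holomorphic part of degree $b$ of the Taylor series of $fu_j$ is $fH_j$, where $H_j$ is a tuple of holomorphic polynomials of degree $b-1$. Such tuples $fH_j$ form a finite-dimensional space. So if $fu_j\to w$ in $C^b$, then $w^{(b)}=fH$ with $H$ holomorphic. But then $\Theta w^{(b)}=\dbar(\sigma H)$ outside $0$, and $I(w^{(b)})=0$. This is a contradiction.
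\end{proof}

\begin{proof}[Proof of Theorem~\ref{counter}]
Suppose that $\psi\in\Lt^p_{0,q-1}$ solves $\dbar\psi=\phi$ near $0$. Take its component in $\Ok_Z^{r_0}$, discard all terms that contain some $d\bar z''_i$, and integrate in $z''$ against a test function with small support and integral $1$. By \eqref{lower} we get a form $u$ near $0\in\C^m$ such that
\begin{equation}\label{reduced}
\dbar u=e\,\eta,\qquad u\in L^p,\qquad\partial^\beta(fu)\in L^p\ \text{ for }|\beta|\le\ell.
\end{equation}

For (i), take $\ell=d-2$, and let $a$ be the integer such that
\[
d-5-2m/p<a\le d-4-2m/p.
\]
The assumption on $p$ means that $2m/p\le2m-1$. Hence $a\ge2-2m$, so $M=a+2m-1\ge1$ is admissible. We have $\nil^d=0$, and $\phi$ is locally in $W^{d-5,p}_{0,q}$ by \eqref{member}. By \eqref{reduced} and \eqref{elliptic}, a solution in $\Lt^p_{0,q-1}$ would give $fu\in W^{\ell,p}$ near $0$. Since $b\le\ell-2m/p$, this contradicts Lemma~\ref{key}~(i).

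For (ii) and (iii), take $M=2m$ and $\ell=2m+4$. Then $a=1$ and $b=3$, and $\phi\in C_{0,q}(X)$ by \eqref{member}. Fix $p_0$ with $1<p_0<2m/(2m-1)$. By the conjugate of the Bochner-Martinelli formula, $\|g\|_{L^{p_0}}\lesssim\|\partial g\|_{L^1}$ for functions $g$ with compact support in $B$. Together with \eqref{elliptic} this gives, for small balls $B_1\subset\subset B_2$ centered at $0$,
\begin{equation}\label{embed}
\|fu\|_{W^{\ell-1,p_0}(B_1)}\lesssim\sum_{|\beta|\le\ell}\|\partial^\beta(fu)\|_{L^1(B_2)}.
\end{equation}
Since $\ell-1-2m/p_0>3$, part (ii) follows from \eqref{reduced} with $p=1$ and Lemma~\ref{key}~(i).

Finally, let $q=1$ and assume that $\psi$ is a limit of smooth functions in the $L^1$-norm on $X$. The construction above turns these functions into smooth $u_j$. By \eqref{lower}, \eqref{embed}, and the Sobolev embedding $W^{\ell-1,p_0}\subset C^3$, we have $fu_j\to fu$ in $C^3$ near $0$. This contradicts Lemma~\ref{key}~(ii), and (iii) follows.
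\end{proof}

\begin{remark}\label{gap}
By Theorem~\ref{main}, the equation in Theorem~\ref{counter}~(iii) has a solution in $\Lt^\infty_{0,0}$ near $0$. Thus $\Lt^p_{0,0}\ne L^p_{0,0}$ on that space for every $p<\infty$, which answers the question in \cite[Remark~5.3]{AL2} in the negative. The proof of \cite[Proposition~10.2~(ii)]{AL2} shows that the products $\gamma_j\psi$ of the solution $\psi$ are in $L^p$ on an auxiliary space $\hat X$. This gives $\psi\in\Lt^p_{0,0}$, together with the estimate. Only the further conclusion that $\psi$ lies in the completion fails.
\end{remark}

\end{document}
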